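# Optimal thermal hierarchies for quantum dissipation: Mathieu pole decomposition scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pole expansion of the Bose function is constructed from one eigenvector of a tridiagonal matrix, for use in the hierarchical equations of motion. Its poles are imaginary, its weights are positive, and its noise spectrum is positive at every frequency. For a Drude bath, its violation of detailed balance on a window $|\omega|\le W$ is asymptotically the smallest possible for any hierarchy with the same number of indices, however the exponents are chosen. This smallest error is found in closed form, including its prefactor. To leading order, one index per Matsubara frequency in the window is necessary and sufficient, and the logarithmic correction is also determined. At equal size, the window is asymptotically more than 5.6 times that of the partial fraction decomposition and more than 2.3 times that of the Padé decomposition.

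## I. Introduction

The hierarchical equations of motion (HEOM) describe a system in a Gaussian bath without perturbative approximation [1–3]. They require an expansion of the bath correlation function in exponentials, and each exponential adds an index to the hierarchy. The number $M$ of indices, called the width, largely determines the cost.

Consider one coupling operator $Q$ and set $\hbar=1$. A bath with odd spectral density $J$ has the correlation function

$$
C(t)=\frac1\pi\int_{-\infty}^{\infty}d\omega\,e^{-i\omega t}S(\omega),\qquad S(\omega)=J(\omega)f(\beta\omega),\qquad f(x)=\frac1{1-e^{-x}}. \tag{1}
$$

The Matsubara series for $f$ converges slowly. Following Croy and Saalmann [4], Xu, Xu, Luo and Yan [5] replaced it by a partial fraction decomposition (PFD), whose $N$ pole pairs give a small absolute error for $|x|<4N$. The Padé [6], Fano [7], Prony [8] and AAA-based [9,10] schemes have since improved on it. For the absolute error, a number of poles logarithmic in the frequency range suffices [11], and there are polylogarithmic bounds for approximating $C(t)$ in $L^1$ [12].

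A small absolute error does not ensure thermal behavior. At weak coupling, the upward and downward rates across a gap $\omega$ are proportional to $S(-\omega)$ and $S(\omega)$ [13]. Activation rates and stationary populations therefore depend on the exponentially small side of the spectrum. Finite-mode baths in general violate detailed balance [14], and a rational fit need not even keep the spectrum positive [15]. The relevant error of an approximate spectrum $\tilde S$ is

$$
\delta[\tilde S]=\sup_{|\omega|\le W}\left|\ln\frac{\tilde S(\omega)}{\tilde S(-\omega)}-\beta\omega\right|. \tag{2}
$$

It is taken to be infinite if the ratio is not positive.

Minimizing (2) amounts to approximating $e^x$ rationally, in relative error, on $[-X,X]$ with $X=\beta W$. For fixed $X$ and large degree this problem is classical [16,17]. Interpolation at slowly spreading nodes [18], the absolute error on bounded intervals [19], and unitary approximation on the imaginary axis [20] have also been studied. At low temperature, however, $X$ is comparable to the degree. We know of no earlier solution of the relative-error problem in that regime.

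This work solves the problem asymptotically, uniformly in $X$, by a Mathieu pole decomposition (MPD). Three known ideas are used:

- factorization on the unit circle, as in Braess's proof of the Meinardus conjecture [17];
- nearly circular error curves, as in Carathéodory–Fejér and multiplicative Hankel-norm approximation [21];
- replacement of an integral operator by a differential one, as in the theory of prolate functions [22].

Section II presents the decomposition, Sec. III the hierarchy and its optimality, and Sec. IV the comparison with other schemes. The proofs are in Appendices A–C. Constants implied by $O$, $\lesssim$ and $\asymp$ are absolute.

## II. Mathieu pole decomposition scheme

### A. Decomposition of the Bose function

Fix $X>0$ and a degree $n\ge1$, and put $a=X/2$. Let $T$ be the symmetric tridiagonal matrix with

$$
T_{jj}=(j+\tfrac12)^2,\qquad T_{j,j+1}=a(j+1),\qquad j=0,1,2,\dots \tag{3}
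$$

Its eigenvalues are $\lambda_0<\lambda_1<\cdots$. Take the eigenvector $v$ belonging to $\lambda_n$, with $v_0=1$, and set $A(z)=\sum_jv_jz^j$.

**Theorem 1.** The function $A$ is entire and has exactly $n$ zeros $z_1,\dots,z_n$ in $|z|<1$, all with negative real part. Define

$$
x_j=-\frac X2\Big(z_j+\frac1{z_j}\Big),\qquad r_n(x)=\prod_{j=1}^n\frac{x_j+x}{x_j-x}. \tag{4}
$$

For $n=2N+2$,

$$
f_N(x)\equiv\frac1{1-1/r_n(x)}=\frac12+\frac{w_0}{x}+\sum_{j=1}^N\frac{2w_jx}{x^2+\xi_j^2}+w_\infty x. \tag{5}
$$

All of $w_0,\dots,w_N,w_\infty$ and $\xi_1,\dots,\xi_N$ are positive, and $xf_N(x)>0$ for all real $x\ne0$.

The parameters come from the increasing function $\vartheta(\xi)=2\sum_j\arg(x_j+i\xi)$:

$$
\vartheta(\xi_j)=2\pi j,\qquad w_j=\frac1{\vartheta'(\xi_j)}\quad(j=0,\dots,N),\qquad w_\infty=\frac1{2\sum_jx_j}. \tag{6}
$$

To state the accuracy, put $D_n(x)=\ln r_n(x)-x$ and

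$$
\delta_n(X)=\inf_r\max_{|x|\le X}|\ln r(x)-x|. \tag{7}
$$

The infimum runs over all real rational $r$ that are positive and finite on $[-X,X]$ and have numerator and denominator of degree at most $n$.

Let $\mathbf K$ and $\mathbf E$ be the complete elliptic integrals. For $X<\pi(n+\frac12)$, define $k\in(0,1)$, $k'=\sqrt{1-k^2}$ and $L=L(n,X)$ by

$$
n+\frac12=\frac X\pi\,\frac{\mathbf E(k)}k,\qquad L=X\,\frac{\mathbf K(k')-\mathbf E(k')}k. \tag{8}
$$

**Theorem 2.** There are absolute constants $B_0,\kappa>0$ such that, whenever $\min(L,n)\ge B_0$,

$$
\delta_n(X)=2e^{-L}\left[1+O\Big(\frac1L+\frac1n\Big)\right], \tag{9}
$$

$$
\max_{|x|\le X}|D_n(x)|=\delta_n(X)\left[1+O\big(e^{-\kappa\min(L,n)}\big)\right], \tag{10}
$$

$$
|D_n(x)|\lesssim\delta_n(X)\min(1,\,n|x|/X)\qquad(|x|\le X). \tag{11}
$$

For fixed $X$, Eq. (9) reduces to $2[eX/(8n+4)]^{2n+1}$. This is the Stirling form of the classical value $n!^2X^{2n+1}/[4^n(2n)!(2n+1)!]$ [16,17]. The new content is that (9) and (10) hold uniformly as $X$ grows toward the threshold $\pi(n+\frac12)$, as long as $L$ stays large.

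### B. Decomposition of the correlation function

For the Drude bath, $J(\omega)=\eta\omega_c\omega/(\omega^2+\omega_c^2)$, set $S_N(\omega)=J(\omega)f_N(\beta\omega)$. Theorem 1 gives $S_N>0$ on the whole real axis. Since $f_N(-x)=1-f_N(x)$,

$$
S_N(\omega)/S_N(-\omega)=r_{2N+2}(\beta\omega). \tag{12}
$$

Closing the contour of Eq. (1) in the lower half-plane gives, for $t\ge0$,

$$
C_N(t)=\sum_{j=0}^Nc_je^{-\gamma_jt}+2\Delta\,\delta(t),\qquad \Delta=\eta\omega_c\beta w_\infty. \tag{13}
$$

Here $\gamma_0=\omega_c$ and $c_0=-i\eta\omega_cf_N(-i\beta\omega_c)$. For $j\ge1$,

$$
\gamma_j=\frac{\xi_j}\beta,\qquad c_j=\frac{2w_j}\beta\,\frac{\eta\omega_c\gamma_j}{\gamma_j^2-\omega_c^2}. \tag{14}
$$

If some $\gamma_j$ equals $\omega_c$, the two terms merge into $e^{-\omega_ct}$ and $te^{-\omega_ct}$, and the width is unchanged.

## III. Hierarchical equations of motion

### A. The MPD hierarchy and its optimality

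The standard construction [2,3], applied to Eq. (13), gives

$$
\begin{aligned}
\dot\rho_{\mathsf m}={}&-i[H,\rho_{\mathsf m}]-\sum_jm_j\gamma_j\rho_{\mathsf m}-\Delta[Q,[Q,\rho_{\mathsf m}]]\\
&-i\sum_j[Q,\rho_{\mathsf m_j^+}]-i\sum_jm_j\big(c_jQ\rho_{\mathsf m_j^-}-c_j^*\rho_{\mathsf m_j^-}Q\big).
\end{aligned} \tag{15}
$$

Here $\mathsf m=(m_0,\dots,m_N)$, the label $\mathsf m_j^\pm$ changes $m_j$ by $\pm1$, and $\rho_{\mathsf 0}$ is the reduced density operator. The width is $N+1$. All exponents are real, so the same-tier couplings of the PFD hierarchy do not occur.

For a general comparison, say that a correlation function has *width $M$* if, apart from a white-noise term, it lies for $t>0$ in an $M$-dimensional space of decaying functions closed under differentiation and complex conjugation. This covers the expansions of Refs. [5–10], with arbitrary exponents and amplitudes. A fit by $K$ complex exponentials, or by $K$ damped pseudomodes, has width at most $2K$.

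**Theorem 3.** Let $X=\beta W$.

(i) Every correlation function of width $M$ has $\delta[\tilde S]\ge\delta_{2M}(X)$.

(ii) The MPD hierarchy of width $M$ has $\delta[S_{M-1}]=\max_{|x|\le X}|D_{2M}|$. Under the hypothesis of Theorem 2, it therefore attains the bound (i) up to the factor in Eq. (10).

(iii) There is an absolute $\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$ and $X\ge\ell\equiv\ln(2/\varepsilon)$, the least width with $\delta[\tilde S]\le\varepsilon$ is

$$
M=\frac X{2\pi}+\frac{\ell}{2\pi^2}\ln\frac{4\pi eX}{\ell}\left[1+O\Big(\frac1{\ell^2}+\frac\ell X\Big)\right]+O(1). \tag{16}
$$

An MPD hierarchy whose width obeys (16) has $\delta[S_N]\le\varepsilon$. It also has $S_N(\omega)/S(\omega)=1+O(\varepsilon)$ throughout $|\omega|\le W$.

The leading term $\beta W/2\pi$ counts the positive Matsubara frequencies below $W$. The second term has the form of the Landau–Widom correction in time–frequency limiting [23].

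### B. Remarks on implementation

The scheme needs one eigenvector, the zeros of its generating function, and the scalar equations (6). No nonlinear fitting is involved. The eigenvector decays faster than exponentially, and it also supplies the error estimate $2d$ of Eq. (B1). Root finding may need extended precision when $X$ is large.

Accuracy is also needed at bath frequencies outside the thermal window.

**Proposition 4.** Let $\varepsilon$, $\ell$ and $X$ be as in Theorem 3(iii).

(i) The MPD function of that theorem has $|f_N-f|\le2\varepsilon$ for $X\le|x|\le X^2/(2\ell)$.

(ii) For $\Lambda\ge X\ge4\ell$, a product of rescaled functions (4) gives an expansion of the form (5), with all the positivity properties of Theorem 1, and with

$$
N\le\frac X{2\pi}+O\Big(\ell\ln\frac\Lambda\ell\Big). \tag{17}
$$

Its relative error is $O(\varepsilon)$ for $|x|\le X$, and its absolute error is at most $2\varepsilon$ for $X\le|x|\le\Lambda$.

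Thus the logarithmic dependence on bandwidth known for the absolute error [11] is retained. The additional term $X/2\pi$ is unavoidable by Theorem 3.

## IV. Performance and concluding remarks

The PFD of Ref. [5] has the detailed-balance ratio $P_{2N+1}(x/2)/P_{2N+1}(-x/2)$, where $P_n$ is the Taylor polynomial of the exponential. For odd $n$, $P_n$ has a real zero asymptotic to $-0.2785\,n$ [24]. The ratio therefore has a pole near $x=1.114N$.

The $[N-1/N]$ Padé scheme has as its ratio the diagonal Padé approximant of $e^x$ of degree $n=2N+1$. This has a real pole asymptotic to $1.3255\,n$ [25].

At fixed small tolerance and $N\to\infty$, the windows of detailed balance are as follows.

| Scheme of width $N+1$ | Window $\beta W$ |
|---|---|
| PFD [5] | at most $1.12\,N$ |
| Padé $[N-1/N]$ [6] | at most $2.66\,N$ |
| MPD | $2\pi N-O(\ell\ln N)$ |
| Any scheme, including Fano, Prony and AAA | at most $2\pi N$ |

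In the absolute error used in Ref. [5], Proposition 4(i) enlarges the range from $4N$ to about $2\pi^2N^2/\ell$, and Proposition 4(ii) extends it further at logarithmic cost. Theorem 2 also applies to fermions: $1/(1+r_n)$ reproduces both the Fermi occupation and its complement with relative error at most $e^{\max|D_n|}-1$.

These results are analytic, and no simulations are reported. The absolute constants have not been evaluated, and truncation of the hierarchy in depth is not addressed. If only a small absolute error is wanted, minimax or AAA fits can use fewer poles. If Boltzmann factors are to be correct across a window, Eq. (16) is the necessary width and the MPD attains it.

## Appendix A: Derivation of the MPD expansion

### 1. Mathieu's equation

The off-diagonal part of $T$ is bounded relative to the diagonal part, with relative bound zero. Hence $T$ is a self-adjoint analytic family in $a\ge0$ with compact resolvent. For $a>0$ the recurrence determines $v$ from $v_0$, so $v_0\ne0$ and the eigenvalues are simple. They are also simple at $a=0$.

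For large $j$, the recurrence gives $|v_j|\le(B/j)\max(|v_{j-1}|,|v_{j+1}|)$, with $B$ depending on $n$ and $a$. Thus $\sup_{i\ge j}|v_i|\le(B/j)\sup_{i\ge j-1}|v_i|$, and $A$ is entire.

Write $\tau=s+i\theta$ and define

$$
y(\tau)=e^{-a\sinh\tau-\tau/2}A(e^{-\tau}),\qquad
\tilde y(\tau)=iy(\tau+i\pi)=e^{a\sinh\tau-\tau/2}A(-e^{-\tau}). \tag{A1}
$$

The operator $\partial_\tau^2-2a\cosh\tau\,\partial_\tau-a\sinh\tau$ maps $e_j=e^{-(j+1/2)\tau}$ to

$$
(j+\tfrac12)^2e_j+aj\,e_{j-1}+a(j+1)e_{j+1}.
$$

So $Tv=\lambda v$, with $\lambda=\lambda_n$, is equivalent to

$$
y''=Uy,\qquad U(\tau)=\lambda+a^2\cosh^2\tau. \tag{A2}
$$

The functions $y(\pm\tau)$ and $\tilde y(\pm\tau)$ all solve (A2), and they change sign under $\tau\to\tau+2\pi i$. Letting $\tau\to+\infty$ gives the Wronskian

$$
y\tilde y'-y'\tilde y=a. \tag{A3}
$$

On the imaginary axis, $\partial_\theta^2y=-qy$ with $q(\theta)=\lambda+a^2\cos^2\theta$. Therefore $\int_0^{2\pi}q|y|^2d\theta=\int_0^{2\pi}|\partial_\theta y|^2d\theta>0$, which forces $\lambda+a^2>0$. Hence $U>0$ on the real axis.

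For any nonzero real solution $u$, the product $uu'$ is then strictly increasing on that axis. Since $yy'\to0$ at $+\infty$, we have $y(0)y'(0)<0$. The Wronskian of $y(-\tau)$ and $y(\tau)$ is $2y(0)y'(0)$, so these solutions are independent.

### 2. Zeros

Because $y(-i\theta)=\overline{y(i\theta)}$, independence implies that $y(i\theta)$ never vanishes and has strictly monotone argument. In particular, $A$ has no zero on the unit circle.

The normalized eigenvector is continuous in $a$ in the graph norm, and hence in $\ell^1$. The winding number of $A$ on the circle therefore equals its value at $a=0$, where $A\propto z^n$. This gives exactly $n$ zeros in the disk. It also shows that

$$
\arg y(i\theta)\ \text{decreases by }(2n+1)\pi\ \text{on }0\le\theta\le2\pi. \tag{A4}
$$

A zero of $A$ in the disk with $\operatorname{Re}z\ge0$ would give $y(s_0+i\theta)=0$ with $s_0>0$ and $|\theta|\le\pi/2$. There are two cases.

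- If $|\theta|<\pi/2$, then $y$ decays along the horizontal ray, and $\int_{s_0}^\infty(|y'|^2+U|y|^2)\,ds=0$. This is impossible for $\theta=0$, since $U>0$. It is impossible for $\theta\neq0$, since $\operatorname{Im}U=\frac12a^2\sinh2s\sin2\theta$ has a fixed nonzero sign.
- If $|\theta|=\pi/2$, then $z$ is imaginary and $A(-z)=\overline{A(z)}=0$. So $y$ and $\tilde y$ share a zero, contradicting (A3).

Thus $\operatorname{Re}z_j<0$ and $\operatorname{Re}x_j>0$.

Real $z_j$ correspond to real zeros of $\tilde y$. Since $\tilde y\tilde y'$ is strictly increasing, there is at most one, and it is simple. The other $z_j$ come in conjugate pairs. For even $n$, therefore, no $z_j$ and no $x_j$ is real.

### 3. Poles and weights

The $x_j$ form a conjugation-invariant set in the right half-plane. Hence $|r_n|>1$ for $\operatorname{Re}x>0$, and $r_n(-x)=1/r_n(x)$. The equation $r_n=1$ thus has only imaginary solutions.

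On the imaginary axis, $r_n(i\xi)=e^{i\vartheta(\xi)}$. The phase $\vartheta$ is odd, has $\vartheta'>0$, and runs from $-n\pi$ to $n\pi$. For $n=2N+2$ the poles of $f_N$ are therefore $0$ and $\pm i\xi_1,\dots,\pm i\xi_N$, with residues $1/\vartheta'$.

At infinity, $r_n=1+2\sum_jx_j/x+O(x^{-2})$, and $f_N-\frac12$ is odd. This proves (5) and (6).

Finally, $r_n$ has no real zero or pole, so $r_n(x)>1$ for $x>0$. This gives $xf_N(x)>0$ and completes the proof of Theorem 1. ∎

## Appendix B: Derivation of the error law

### 1. An exact error formula

Define $d>0$ by

$$
\sinh d=-\frac{a}{2y(0)y'(0)}. \tag{B1}
$$

Expand $\tilde y(-\tau)$ in $y(-\tau)$ and $y(\tau)$. Taking Wronskians and using (A3) gives, for some real $\alpha$,

$$
\tilde y(-\tau)=\alpha\,y(-\tau)+y(\tau)\sinh d. \tag{B2}
$$

Replace $\tau$ by $-\tau-i\pi$ and use (A1). The result is $y(\tau)=\alpha\tilde y(\tau)-\tilde y(-\tau)\sinh d$. Substituting (B2) and its reflection yields $\alpha^2-\sinh^2d=1$.

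With $\zeta=e^\tau$, put $b=y(\tau)/y(-\tau)$ and

$$
F(\zeta)=(-1)^n\frac{\tilde y(-\tau)}{y(-\tau)}=(-1)^ne^{-a(\zeta-1/\zeta)}\frac{A(-\zeta)}{A(\zeta)}.
$$

The number of zeros of $A$ in $(-1,1)$ has the parity of $n$, so $F(1)>0$. This fixes the sign of $\alpha$:

$$
F=\cosh d+(-1)^nb\sinh d,\qquad F(-\zeta)=1/F(\zeta). \tag{B3}
$$

On $|\zeta|=1$ we have $|b|=1$. So $F$ lies on the circle with diameter $[e^{-d},e^d]$, and the principal logarithm $h=\ln F$ is odd, with $|\operatorname{Re}h|\le d$.

By (A4) and conjugation symmetry, $\arg b$ falls from $0$ to $-(2n+1)\pi$ on $0\le\theta\le\pi$. Hence $\operatorname{Re}h$ takes the values $\pm d$ alternately at $2n+2$ points of the upper semicircle.

Write $A(\zeta)=G(\zeta)\prod_j(\zeta-z_j)$, where $G$ has no zero in the closed disk. Then $h=h_-+h_+$, with

$$
h_-=\frac a\zeta+\sum_j\ln\frac{1+z_j/\zeta}{1-z_j/\zeta},\qquad h_+=-a\zeta+\ln\frac{G(-\zeta)}{G(\zeta)}.
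$$

These are the negative and positive parts of the Laurent series of $h$. Oddness excludes an additive constant.

Put $x=X\cos\theta$. Conjugation symmetry gives $\prod_j|1\pm z_j/\zeta|^2=\prod_j(1+z_j^2\pm2z_jx/X)$. Therefore $2\operatorname{Re}h_-=x-\ln r_n(x)$, and

$$
D_n(X\cos\theta)=-2\operatorname{Re}h(e^{i\theta})+2\operatorname{Re}h_+(e^{i\theta}). \tag{B4}
$$

Let $g=\max_{|\zeta|=1}|\operatorname{Re}h_+|$. Then

$$
2(d-g)\le\delta_n(X)\le\max_{|x|\le X}|D_n|\le2(d+g). \tag{B5}
$$

The lower bound is the de la Vallée Poussin argument. If an admissible $r$ had error below $2(d-g)$, then $r_n-r$ would alternate in sign at the $2n+2$ points above. Its numerator has degree at most $2n$, so this is impossible.

It remains to estimate $d$ and $g$.

### 2. Liouville–Green estimates

For any $\lambda>0$, define

$$
R=\sqrt{\lambda+a^2},\qquad k=a/R,\qquad\mu=\lambda/R=Rk'^2,
$$

$$
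\nu(\lambda)=\frac1\pi\int_0^\pi\sqrt q\,d\theta=\frac2\pi R\,\mathbf E(k),
$$

$$
L(\lambda)=2\int_0^\infty(\sqrt U-a\cosh s)\,ds=2R[\mathbf K(k')-\mathbf E(k')].
$$

The two expressions for $L$ agree because both vanish at $\lambda=0$ and have derivative $\mathbf K(k')/R$. Equation (8) says that $L=L(\lambda_*)$, where $\nu(\lambda_*)=n+\frac12$.

We have $\nu\asymp R$ and $L\ge\pi\mu/2$. If $k'^2\le\frac12$ then $L\lesssim\mu$, and otherwise $\mu\ge R/2$. Hence

$$
\mu\asymp\min(L,\nu). \tag{B6}
$$

We use Olver's theorem [26, Ch. 6, Theorem 11.1]. Let $U$ be holomorphic and zero-free in a simply connected domain, and let $\phi=\int_0^\tau U^{1/2}$. For a reference point $\tau_0$, possibly infinite, $y''=Uy$ has a solution $U^{-1/4}e^{-\phi}(1+\epsilon)$ satisfying

$$
|\epsilon|,\ |U^{-1/2}\epsilon'|\le e^{\mathcal V}-1,\qquad
\mathcal V=\int\left|\frac{5U'^2}{16U^{5/2}}-\frac{U''}{4U^{3/2}}\right||d\tau|.
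$$

The integral may be taken along any piecewise smooth path from $\tau_0$ to $\tau$ on which $\operatorname{Re}\phi$ does not increase.

Our domain is the plane cut along the horizontal rays where $U\le0$. There $\operatorname{Re}U^{1/2}>0$ and $\phi$ is odd. Set

$$
s_1=\frac{\sqrt\lambda}{2R}\le\frac12.
$$

In the strip $|s|\le s_1$,

$$
\operatorname{Re}U\ge q-a^2\sinh^2s_1\ge0.7\,q.
$$

Since $\operatorname{Re}\phi=0$ on the imaginary axis, it follows that

$$
\operatorname{Re}\phi(s+i\theta)\ge0.8\,s\sqrt{q(\theta)}\qquad(0\le s\le s_1). \tag{B7}
$$

Three kinds of path segment will be needed. In the strip, $|U''|\lesssim a^2$ and $|U'|^2\lesssim a^2q$, so the integrand of $\mathcal V$ is $O(a^2q^{-3/2})$.

- A vertical segment in the strip, of length at most $2\pi$, contributes $O(k^2/\mu)$. This follows from $\int_0^{\pi/2}q^{-3/2}d\theta=\mathbf E(k)/(\lambda R)$.
- A horizontal segment in the strip contributes $O(s_1a^2\lambda^{-3/2})=O(k^2/\mu)$.
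- On the positive real axis the integrand is $O(a^2\cosh^2s/U^{3/2})$. With $u=a\sinh s$, the contribution is $O\big(\int_0^\infty du/(R^2+u^2)\big)=O(1/R)$.

### 3. Location of the eigenvalue

By (A4), $\operatorname{Im}y(i\theta)$ vanishes at $\theta=0$ and has its $(2n+1)$th positive zero at $2\pi$. Thus $\lambda_n$ is the $(2n+1)$th Dirichlet eigenvalue of $-\partial_\theta^2-a^2\cos^2\theta$ on $[0,2\pi]$.

For any $\lambda$ with $\mu$ large, apply Olver's theorem along the imaginary axis with $\tau_0=0$. It gives a complex solution that is real at $0$. Its phase is monotone, by constancy of the Wronskian, and changes by $2\pi\nu(\lambda)+O(k^2/\mu)$ in magnitude. Its imaginary part therefore has

$$
\lfloor2\nu(\lambda)+O(k^2/\mu)\rfloor
$$

zeros in $(0,2\pi]$.

Evaluate $k$, $R$ and $\mu$ at $\lambda_*$. By (B6) and the hypothesis of Theorem 2, $\mu$ is large. Take $\lambda_\pm=\lambda_*(1\pm B_1k^2/\mu^2)$ with a large absolute constant $B_1$, and choose $B_0$ so large that $B_1/\mu^2\le\frac12$. Then $k$, $R$ and $\mu$ change by bounded factors on $[\lambda_-,\lambda_+]$.

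Since $\nu'\ge1/(2R)$, we have $|\nu(\lambda_\pm)-n-\frac12|\ge B_1k^2/(4\mu)$, which exceeds the error in the zero count. Sturm's comparison theorem now gives $\lambda_-<\lambda_n\le\lambda_+$. Using $L'=\mathbf K(k')/R$,

$$
|L(\lambda_n)-L(\lambda_*)|\lesssim\frac{k^2\mathbf K(k')}\mu\lesssim\frac1\mu. \tag{B8}
$$

From here on $\lambda=\lambda_n$, for which $\mu\asymp\min(L,n)$ and $R\asymp n$.

### 4. The amplitude $d$

Take $\tau_0=+\infty$. The resulting solution is recessive, so it is proportional to $y$.

To reach $s+i\theta$ with $|s|\le s_1$ and $|\theta|\le\pi/2$, follow the real axis to $\max(s,0)$. Then move vertically to height $\theta$, and finally move left if $s<0$. On the horizontal parts $\operatorname{Re}\phi$ decreases. On the vertical part it does not increase, because $\theta\operatorname{Im}U\ge0$ there. Thus, throughout this rectangle,

$$
y=y_\infty U^{-1/4}e^{-\phi}[1+O(1/\mu)],\qquad b=e^{-2\phi}[1+O(1/\mu)]. \tag{B9}
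$$

As $\tau\to+\infty$, $\phi-a\sinh\tau\to L(\lambda_n)/2$. Comparison with (A1) gives $y_\infty^2=(a/2)e^{L(\lambda_n)}$. The derivative bound in Olver's theorem, together with $U'(0)=0$, gives $y(0)y'(0)=-y_\infty^2[1+O(1/R)]$.

Equations (B1) and (B8) then yield

$$
d=e^{-L}[1+O(1/\mu)]. \tag{B10}
$$

### 5. The remainder $g$

By (B7) and (B9), on the right half of the annulus $1\le|\zeta|\le e^{s_1}$,

$$
|b|\le2e^{-1.6\,s\sqrt q}.
$$

Since $d$ is small, (B3) shows that $h$ is analytic there and equals $\ln\cosh d+O(d|b|)$. Oddness extends $h$ to the whole annulus.

On the outer circle use $\sqrt q\ge\frac12(\sqrt\lambda+R|\cos\theta|)$. This gives

$$
h=\operatorname{sgn}(\cos\theta)\ln\cosh d+O\big(d\,e^{-0.4\mu-0.4\sqrt\lambda\,|\cos\theta|}\big). \tag{B11}
$$

For $|\zeta_0|=1$,

$$
h_+(\zeta_0)=\frac1{2\pi}\int_0^{2\pi}h(\zeta)\frac{\zeta}{\zeta-\zeta_0}\,d\theta,\qquad\zeta=e^{s_1+i\theta}. \tag{B12}
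$$

The real part of the kernel is positive and has mean one. The first term of (B11) is real, so it contributes at most $\ln\cosh d\le d^2/2$ to $|\operatorname{Re}h_+|$.

The modulus of the kernel is $O(1/s_1)$. The second term therefore contributes

$$
O\Big(\frac{d\,e^{-0.4\mu}}{s_1\sqrt\lambda}\Big)=O\Big(\frac{d\,e^{-0.4\mu}}{\mu}\Big).
$$

Since $d\lesssim e^{-\pi\mu/2}$, we obtain $g\lesssim d\,e^{-0.4\mu}$. Together with (B5) and (B10), this proves (9) and (10).

### 6. Small frequencies

On the right unit semicircle, $b'=2y(0)y'(0)/y(-\tau)^2$. By (B9), $|b'|\lesssim\sqrt q\le R$. Hence $|\partial_\theta h|\lesssim dR$ there, and on the whole circle by oddness.

Differentiating (B12) gives $|\partial_\theta h_+|\lesssim d/s_1=2d\sqrt\lambda/\mu\lesssim dR$.

By (B4), $|D_n'(x)|\lesssim dn/X$ for $|x|\le X/2$. Since $D_n(0)=0$ and $|D_n|\lesssim d$ on $[-X,X]$, Eq. (11) follows. ∎

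## Appendix C: Derivation of the optimal width

### 1. Proof of Theorem 3

For a correlation function of width $M$, let $\chi$ be the characteristic polynomial of $d/dt$ on the $M$-dimensional space. It is real, because the space is closed under conjugation.

Apart from the white-noise constant, the Laplace transform of the correlation function $\tilde C$ is a proper rational function with denominator $\chi$. Hence

$$
\tilde S(\omega)=\operatorname{Re}\int_0^\infty e^{i\omega t}\tilde C(t)\,dt=\frac{u(\omega)}{\chi(i\omega)\chi(-i\omega)},
$$

where $u$ is a real polynomial of degree at most $2M$. The denominator is even, so $\tilde S(\omega)/\tilde S(-\omega)=u(\omega)/u(-\omega)$. This proves (i). Part (ii) is Eq. (12).

For (iii), fix $X$ and regard $\nu$ as an increasing function $\nu_X(L)$. For $L\le2X$, the modulus $k'$ stays bounded away from $1$. The standard expansions give

$$
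L=\frac\pi4Xk'^2[1+O(k'^2)],\qquad
\frac{\mathbf E(k)}k=1+\frac{k'^2}4\ln\frac{16e}{k'^2}\,[1+O(k'^2)].
$$

Eliminating $k'$,

$$
\nu_X(L)=\frac X\pi+\frac L{\pi^2}\ln\frac{4\pi eX}L\,[1+O(L/X)]. \tag{C1}
$$

Put $L_\pm=\ell\pm B_2/\ell$, with $B_2$ a large absolute constant.

*Sufficiency.* Let $n_+$ be the least even integer with $n_++\frac12\ge\nu_X(L_+)$. Then $L(n_+,X)\ge L_+$ and $n_+\gtrsim\ell$. Theorem 2 gives $\max|D_{n_+}|\le\varepsilon$.

*Necessity.* Let $n_-$ be the largest integer with $n_-+\frac12\le\nu_X(L_-)$. Then $n_-\ge X/\pi-\frac32\gtrsim\ell$. The function $L(n_-,X')$ is continuous in $X'$. It tends to infinity as $X'\to0$ and to zero as $X'\to\pi(n_-+\frac12)$. So there is an $X'\le X$ with $L(n_-,X')=L_-$. Theorem 2 then gives, for all $n\le n_-$,

$$
\delta_n(X)\ge\delta_{n_-}(X')>\varepsilon.
$$

The least width therefore satisfies $n_-<2M\le n_+$, and (C1) proves (16).

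Since $n_+\lesssim X$, Eq. (11) gives $|D_{n_+}(x)|\lesssim\varepsilon\min(1,|x|)$. Moreover, $f_N(x)=f(x+D_{n_+}(x))$ and $|f'/f|\le1+1/|x|$. Hence $f_N/f=1+O(\varepsilon)$ on the window. ∎

### 2. Proof of Proposition 4

(i) Let $n=n_+$. In the right half-plane slit along $[0,X]$, the function

$$
\ln|r_n(z)|-\operatorname{Re}\big(z-\sqrt{z^2-X^2}\big)
$$

is superharmonic. It vanishes on the imaginary axis and at infinity, and it is at least $-\varepsilon$ on the slit. The minimum principle gives

$$
r_n(x)\ge\exp\big(x-\sqrt{x^2-X^2}-\varepsilon\big)\ge\exp\Big(\frac{X^2}{2x}-\varepsilon\Big)\qquad(x\ge X).
$$

For $X\le x\le X^2/(2\ell)$, both $r_n(x)$ and $e^x$ therefore exceed $1/\varepsilon$. So $f_N-1$ and $f-1$ both lie in $(0,2\varepsilon)$. Negative $x$ follows from $f_N(-x)=1-f_N(x)$.

(ii) Let $\hat r$ be the even-degree function of Theorem 3(iii) for window $2\ell$ and tolerance $\varepsilon^2/2$. It has degree $O(\ell)$, and $|\ln\hat r(x)-x|\lesssim\varepsilon^2|x|$ on its window. Set

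$$
p=1+\lfloor\log_2(\Lambda/X)\rfloor,\qquad \sigma_j=2^{1-j}\ell/X,\qquad \sigma=\sum_{j=1}^p\sigma_j\le\frac12,
$$

$$
r(x)=r_{n_+}\big((1-\sigma)x\big)\prod_{j=1}^p\hat r(\sigma_jx).
$$

The function $r$ has the form (4), with an even number of nonreal poles in the right half-plane. The argument of Appendix A.3 therefore applies to it. Its degree is $X/\pi+O(\ell\ln(\Lambda/\ell))$, which proves (17).

For $|x|\le X$,

$$
|\ln r-x|\lesssim\varepsilon\min(1,|x|)+\varepsilon^2\ell|x|/X\lesssim\varepsilon\min(1,|x|).
$$

This gives the relative error, as in the proof of Theorem 3.

For $X\le x\le\Lambda$, some $\sigma_jx$ lies in $[\ell,2\ell]$. That factor exceeds $1/\varepsilon$, and all the others exceed $1$. The absolute error follows as in (i). ∎
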